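\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cof}{\mathrm{Cof}}

\begin{document}
\title{Sublattices and Subalgebras of Free Heyting Algebras and a Linear-Time Translation into Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Connor showed that the free Heyting algebra $H_\omega$ on countably many generators embeds as a lattice into the free Heyting algebra $H_2$ on two. We determine all lattices that embed into $H_2$: they are the countable distributive lattices that do not contain the lattice of cofinite subsets of $\omega$. For $H_\omega$ itself we give an embedding that also preserves $\rightarrow$ and $\top$ and comes from a translation computable in linear time. Finally, we show that the class of Heyting algebras that embed into $H_2$ is complete analytic, so that no countable list of forbidden subalgebras describes it.
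\end{abstract}

\section{Introduction}
Classical logic in finitely many variables can express only finitely many propositions. Intuitionistic logic in two variables is already rich enough to interpret the whole propositional calculus. This paper asks exactly what can be interpreted there, which connectives can be kept, and at what cost. Algebraically, these are questions about embeddings into free Heyting algebras.

Let $F_n$ be the set of formulas in $x_1,\ldots,x_n$, let $F_\omega=\bigcup_n F_n$, and let $\vdash$ be intuitionistic consequence. For $n\leq\omega$, the quotient $H_n$ of $F_n$ by provable equivalence is the free Heyting algebra on $n$ generators. A \emph{lattice-embedding} is an injection preserving $\wedge$ and $\vee$. It is an \emph{implicative embedding} if it also preserves $\rightarrow$, and hence $\top$. It is a \emph{Heyting embedding} if it preserves $\bot$ as well.

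The algebra $H_1$ is described in~\cite{nishimura}. Using Bellissima's representation of $H_n$~\cite{bellissima}, O'Connor~\cite{oconnor} proved that $H_\omega$ lattice-embeds into $H_2$, that the countable atomless Boolean algebra does not, and that every countable partial order order-embeds into $H_2$. In~\cite{oconnor2} he embedded every countable locally finite bounded quasisemilattice into a poset formed from join-irreducibles of $H_2$. These results give examples and a counterexample, but not a criterion. Subalgebras of $H_\omega$ were studied by de Jongh and Visser~\cite{dejongh}. By their work and Ghilardi's~\cite{ghilardi}, the finitely generated ones are the finitely generated projective Heyting algebras.

Our main result is a criterion. Let $\cof$ be the lattice of cofinite subsets of $\omega$. Then \emph{a lattice embeds into $H_2$ iff it is countable, is distributive, and has no sublattice isomorphic to $\cof$} (Theorem~\ref{lattices}). The three results just quoted from~\cite{oconnor} are instances. The criterion also covers lattices with no join-irreducibles at all, such as $\mathbb{Q}^2$.

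We also show that nothing of the kind is possible once implication must be preserved. For $2\leq n\leq\omega$, the class of countable Heyting algebras that embed into $H_n$ is complete analytic, for implicative embeddings and for Heyting embeddings alike (Theorem~\ref{analytic}).

Embeddings correspond to translations. As in~\cite{oconnor}, a map $f$ on formulas is \emph{consequence-respecting} if, for nonempty $\Gamma$, we have $\Gamma\vdash\phi$ iff $f(\Gamma)\vdash f(\phi)$. It is \emph{tautology-respecting} if the same holds for empty $\Gamma$. The translation of~\cite{oconnor} that has both properties and commutes with $\wedge$ and $\vee$ does not commute with $\rightarrow$, and it is computed by first deciding whether its input is provable. Rybakov~\cite{rybakov} reduced provability in polynomial time to provability of two-variable formulas without $\bot$. In his method, also set out in~\cite{rs}, the substitution depends on the input formula. We give a single translation that is consequence- and tautology-respecting, commutes with $\wedge$, $\vee$ and $\rightarrow$, and runs in linear time (Theorem~\ref{translation}). The connectives preserved, the number of variables and the order of growth are all best possible.

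We do not claim the bare existence of an implicative embedding of $H_\omega$ into $H_2$ as new. It can be extracted from the construction in~\cite{oconnor}, and embeddings of implicative lattices are the subject of an earlier paper of Mardaev~\cite{mardaev}, which we have not been able to consult. The contribution of Theorem~\ref{translation} is to obtain one with the linear bound.

\section{Notation, Terminology, and Kripke Models}
Formulas are built from variables and $\bot$ by $\wedge$, $\vee$ and $\rightarrow$, with $\neg$ and $\top$ as the usual abbreviations. A formula is \emph{positive} if it does not contain $\bot$. In measuring length, indices of variables are written in binary. We rename the generators of $H_\omega$ when convenient.

In a Kripke model, forcing persists upward. ``Below'' means $\leq$ and ``above'' means $\geq$. A node \emph{refutes} a formula if it does not force it. A \emph{small tree model} is a finite rooted model in which the nodes below any given node form a chain and only finitely many variables are forced anywhere. We use the completeness theorem in the following form; see~\cite{cz}.

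\begin{fact}\label{complete}
$\Gamma\vdash\phi$ iff in every Kripke model every node forcing $\Gamma$ forces $\phi$. For finite $\Gamma$, small tree models suffice.
\end{fact}

If $\Sigma$ is closed under subformulas, the \emph{$\Sigma$-type} of a node is the set of members of $\Sigma$ that it forces. The next fact follows by induction on formulas.

\begin{fact}\label{types}
In finite models, the $\Sigma$-type of a node depends only on the variables it forces and the set of $\Sigma$-types of its immediate successors. If that set consists of a single type, and the node forces the variables in that type, then the node has that type too.
\end{fact}

For a Heyting algebra $A$, let $A^+$ be $A$ with a new least element $0$. This is a Heyting algebra: implications within $A$ are unchanged, and $a\rightarrow 0=0$ for $a\in A$.

\section{A Linear-Time Implicative Embedding from $H_\omega$ to $H_2$}
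In this section the two variables of $F_2$ are written $x$ and $y$.

\begin{theorem}\label{translation}
There is a map $\tau$ from $F_\omega$ to the positive formulas of $F_2$ which commutes with $\wedge$, $\vee$ and $\rightarrow$, is computable in linear time, and satisfies
\[ \Gamma\vdash\phi\quad\text{iff}\quad\tau(\Gamma)\vdash\tau(\phi) \]
for all $\Gamma\subseteq F_\omega$ and $\phi\in F_\omega$. In particular, $\tau$ induces an implicative embedding of $H_\omega$ into $H_2$.
\end{theorem}
\begin{proof}
As in~\cite{oconnor}, the variables will be represented by an infinite antichain of nodes, and as in~\cite{rybakov}, the levels of the model will grow doubly exponentially. The linear bound comes from marking the levels by a separate ladder whose formulas are comparatively short.

We build a model $M$ over $\{x,y\}$ in three parts. Its order is generated by the relations listed.

\emph{The head.} Let $L_0=\{a,b,c\}$. The node $a$ forces only $x$, the node $b$ forces only $y$, and no other node will force a variable. For $k=0,1$, let $L_{k+1}$ consist of the subsets of $L_k$ with at least two elements, so that $|L_1|=4$ and $|L_2|=11$. Let $L_3$ consist of any $29$ two-element subsets of $L_2$. Put each of these sets below its elements. Name the members of $L_3$ by $m$, $g_{0,0}$, $g_{0,1}$, $g_{0,2}$, and the $25$ words of length $2$ over $\{0,1,2,3,4\}$.

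\emph{The ladder.} For $k\geq0$ and $i<3$, add a node $g_{k+1,i}$ below the two nodes $g_{k,j}$ with $j\neq i$.

\emph{The words.} Let $\ell_0=2$ and $\ell_{k+1}=4(\ell_k-1)$, so that $\ell_k=(2\cdot4^k+4)/3$. Let $W_k$ be the set of words of length $\ell_k$ over $\{0,1,2,3,4\}$. The words of $W_0$ are already nodes. For $k\geq1$, write $w\in W_k$ as $w_1w_2w_3w_4$ with blocks of equal length. Add $w$ as a node below the four words $1w_1,2w_2,3w_3,4w_4$ of $W_{k-1}$ and below $g_{k-1,0},g_{k-1,1},g_{k-1,2}$. Thus a word of $W_k$ is below $g_{j,i}$ iff $j<k$.

If $i\geq1$ has $d$ binary digits, take the least $k$ with $\ell_k>d$, and let $\beta_i\in W_k$ be the binary expansion of $i$ padded on the left with zeros. The $\beta_i$ are distinct. Each begins with $0$, so each is minimal in $M$.

Given a Kripke model $K$ over $\{x_1,x_2,\ldots\}$, form a model $M[K]$ over $\{x,y\}$ by adding the poset $K$ to $M$. Put each $\alpha\in K$ below $m$, below every $g_{k,i}$, and below those $\beta_i$ for which $\alpha$ refutes $x_i$ in $K$. By persistence and the minimality of the $\beta_i$,
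\begin{equation}\label{coding}
\alpha\leq\beta_i\quad\text{iff}\quad\alpha\text{ refutes }x_i\text{ in }K.
\end{equation}

The formulas in the next lemma are versions of the standard node formulas used in~\cite{bellissima}.

\begin{lemma}\label{cut}
For each $\gamma\in M$ there is a positive formula $\chi_\gamma$ which, in every $M[K]$, is refuted by exactly the nodes below $\gamma$. For $w\in W_k$, the length of $\chi_w$ is $O(4^k)$.
\end{lemma}
\begin{proof}
Let $\chi_a=x\rightarrow y$, $\chi_b=y\rightarrow x$ and $\chi_c=(\chi_a\wedge\chi_b)\rightarrow x$. The first two are clearly correct. The third is correct because a node below neither $a$ nor $b$ is below $c$.

Every other $\chi_\gamma$ will have the form
\[ \bigwedge_{\delta\in D}\chi_\delta\rightarrow\bigvee_{\delta\in S}\chi_\delta \]
for nonempty sets $D$ and $S$ of nodes already treated. Say that a node \emph{fits} if it is below every member of $S$ and no member of $D$. The formula is refuted exactly below the nodes that fit. So it suffices that $\gamma$ fit, which will be evident, and that every node that fits be below $\gamma$.

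For $\gamma\in L_{k+1}$ with $k\leq2$, proceed by induction on $k$ and $|\gamma|$. Let $S=\gamma$, and let $D$ consist of the nodes in $L_k-\gamma$ and the proper subsets of $\gamma$ that lie in $L_{k+1}$. A node that fits is below two members of $L_k$. It therefore lies outside $L_0\cup\cdots\cup L_k$, and so is below some $\gamma'\in L_{k+1}$. The choice of $D$ gives first $\gamma'\subseteq\gamma$ and then $\gamma'=\gamma$.

For $\gamma=g_{k+1,i}$, let $D=\{g_{k,i}\}$ and $S=\{g_{k,j}\mid j\neq i\}$. The only nodes below exactly two of $g_{k,0},g_{k,1},g_{k,2}$ are the three nodes $g_{k+1,j}$, so only $\gamma$ fits.

For $\gamma=w\in W_k$ with $k\geq1$, let $D=\{g_{k,0}\}$ and $S=\{1w_1,2w_2,3w_3,4w_4\}$. A node below all of $S$ lies in $K$ or in some $W_{k'}$ with $k'\geq k$. If it is not below $g_{k,0}$, it lies in $W_k$. Its four blocks are then $w_1,\ldots,w_4$, so it is $w$.

The formulas $\chi_{g_{k,i}}$ have length $O(3^k)$. Hence the greatest length $s_k$ of a $\chi_w$ with $w\in W_k$ satisfies $s_k\leq4s_{k-1}+O(3^k)$, and $s_k=O(4^k)$.
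\end{proof}

Let $\zeta=\chi_m\vee\chi_{g_{0,0}}$. In $M[K]$ this is forced at every node of $M$ and at no node of $K$. Define
\[ \tau(\bot)=\zeta,\qquad \tau(x_i)=\zeta\vee\chi_{\beta_i}, \]
and let $\tau$ commute with $\wedge$, $\vee$ and $\rightarrow$.

By induction, $\zeta\vdash\tau(\rho)$ for every $\rho$. So $\tau$ sends each axiom $\bot\rightarrow\rho$ to a theorem. It sends the other axioms of the usual Hilbert calculus to axioms, and it preserves modus ponens. Thus $\Gamma\vdash\phi$ implies $\tau(\Gamma)\vdash\tau(\phi)$.

For the converse, we claim that $\alpha\in K$ forces $\rho$ in $K$ iff it forces $\tau(\rho)$ in $M[K]$. For $\bot$ and the variables this follows from~(\ref{coding}) and the choice of $\zeta$. The steps for $\wedge$ and $\vee$ are immediate. The step for $\rightarrow$ holds because nodes of $M$ force every translated formula, so that only nodes of $K$ can witness the failure of a translated implication. The converse now follows from Fact~\ref{complete}.

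It remains to bound the time. If $i$ has $d$ digits and $\beta_i\in W_k$, then $\ell_k\leq4d$, so $4^k=O(d)$. Both $k$ and $\beta_i$ can be found in time $O(d)$. To print $\chi_w$ for $w\in W_k$, hold $w$ on a stack with its first letter on top. If $k=0$, pop two letters and print one of $25$ fixed formulas. Otherwise print $\chi_{g_{k,0}}$ by its recursion, and then for $j=1,\ldots,4$ push $j$ and call the procedure for $k-1$, inserting the connectives. The $j$th call consumes exactly $jw_j$. The running time obeys the same recurrence as $s_k$. So $\tau(x_i)$ is printed in time $O(d)$, and $\tau$ is computable in linear time on a multitape Turing machine.
\end{proof}

\begin{corollary}\label{plus}
There is a Heyting embedding of $H_\omega^+$ into $H_2$.
\end{corollary}
\begin{proof}
The formula $\zeta$ holds at $a$, $b$ and $c$. Being positive, it also holds when $x$ and $y$ are both true. So it is a classical tautology, and $\vdash\neg\neg\zeta$ by Glivenko's theorem. Hence every $\neg\tau(\rho)$ is equivalent to $\bot$, and we may extend $\tau$ by sending the new least element to $\bot$.
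\end{proof}

Theorem~\ref{translation} is sharp in three ways. First, no lattice-embedding of $H_\omega$ into $H_n$ with $n$ finite preserves $\bot$. Indeed, $H_\omega$ has infinitely many pairwise disjoint nonzero elements, while $H_n$ has at most $2^n$, since each consistent formula holds in a one-node model. Second, one variable is too few, since $H_1$ has no infinite descending chain~\cite{nishimura}. Third, among any $i$ distinct formulas of $F_2$, one has length $\Omega(\log i)$.

\section{The Lattices That Embed into $H_n$ for $n\geq2$}
\begin{theorem}\label{lattices}
Let $2\leq n\leq\omega$. A lattice has a lattice-embedding into $H_n$ iff it is countable, is distributive, and has no sublattice isomorphic to $\cof$.
\end{theorem}
\begin{proof}
Since $H_2\subseteq H_n\subseteq H_\omega$ and $H_\omega$ lattice-embeds into $H_2$, we may take $n=\omega$. We first restate the last condition.

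\begin{definition}[Fans]
A \emph{fan} under an element $a$ of a lattice is an infinite sequence $a_0,a_1,\ldots$ such that $a_i<a$ for all $i$ and $a_i\vee a_j=a$ for all $i\neq j$.
\end{definition}

\begin{lemma}\label{fan}
A distributive lattice contains a copy of $\cof$ iff it has a fan.
\end{lemma}
\begin{proof}
The sets $\omega-\{i\}$ form a fan in $\cof$. Conversely, given a fan under $a$, put $a_I=a\wedge\bigwedge_{i\in I}a_i$ for finite $I\subseteq\omega$. Then $a_I\wedge a_J=a_{I\cup J}$, and distributivity gives $a_I\vee a_J=a_{I\cap J}$. In particular $a_I\vee a_i=a$ iff $i\notin I$. So $\omega-I\mapsto a_I$ is a lattice-embedding.
\end{proof}

Necessity is given by the next lemma. Its proof is the pigeonhole argument that O'Connor~\cite{oconnor} used for the atomless Boolean algebra. It can also be deduced from Urquhart's decomposition into join-irreducibles~\cite{urq}.

\begin{lemma}
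$H_\omega$ has no fan.
\end{lemma}
\begin{proof}
Suppose $\phi_0,\phi_1,\ldots$ is a fan under $\phi$, and let $\Sigma$ be the set of subformulas of $\phi$. For each $i$ take a finite model whose root forces $\phi$ and refutes $\phi_i$. Two of the roots, say those for $i\neq j$, have the same $\Sigma$-type. Put a new root below disjoint copies of these two models, forcing just the variables in that type. By Fact~\ref{types} it forces $\phi$. By persistence it refutes $\phi_i\vee\phi_j$, a contradiction.
\end{proof}

For sufficiency, let $L$ be a countable distributive lattice with no fan. Adjoining a new least and a new greatest element creates no fan. So we may assume that $L$ has bounds $0\neq1$ and that $\{1\}$ is a prime filter.

For $a\in L$, let $E(a)$ be the set of prime filters that are minimal among those containing $a$. The intersection of a chain of prime filters is prime, so every prime filter containing $a$ includes a member of $E(a)$.

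\begin{lemma}\label{finite}
Each $E(a)$ is finite.
\end{lemma}
\begin{proof}
For $b\leq a$ let $O(b)=\{P\in E(a)\mid b\notin P\}$. Then $O(0)=E(a)$ and $O(b)\cap O(c)=O(b\vee c)$, so these sets are a base for a topology on $E(a)$. By the prime filter theorem, $O(b)$ is empty iff $b=a$.

This topology is Hausdorff. Let $P\neq Q$ be in $E(a)$. If the ideal generated by $(L-P)\cup(L-Q)$ omitted $a$, there would be a prime filter containing $a$ and included in $P\cap Q$, contrary to minimality. So $a\leq b\vee c$ for some $b\notin P$ and $c\notin Q$. Then $O(a\wedge b)$ and $O(a\wedge c)$ separate $P$ and $Q$.

An infinite Hausdorff space has infinitely many pairwise disjoint nonempty open sets. (Use the isolated points if there are infinitely many. Otherwise remove them and split the remaining open set repeatedly.) So if $E(a)$ were infinite, there would be pairwise disjoint nonempty sets $O(b_0),O(b_1),\ldots$, and the $b_i$ would be a fan under $a$.
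\end{proof}

We now arrange enough prime filters into a finitely branching tree. The idea of passing to paths through finite approximating sets comes from domain theory, where Goubault-Larrecq~\cite{gl} used it to present $\omega$QRB-domains as images of bifinite domains.

List $L$ as $a_1,a_2,\ldots$, with repetitions allowed. Write $P\sim_kQ$ if $P$ and $Q$ contain the same elements among $a_1,\ldots,a_k$. Let $E_k$ be the union of the sets $E(\bigwedge_{i\in I}a_i)$ for $I\subseteq\{1,\ldots,k\}$. Then $E_k$ is finite, and the only member of $E_0$ is $\{1\}$. Taking $I=\{i\leq k\mid a_i\in P\}$ shows that
\begin{equation}\label{round}
\text{every prime filter $P$ includes some $Q\in E_k$ with $Q\sim_kP$.}
\end{equation}

Let $S$ be the set of all sequences $(P_0,\ldots,P_k)$ with each $P_i\in E_i$ such that $P_i\subseteq P_{i+1}$ and $P_i\sim_iP_{i+1}$ for $i<k$. Ordered by extension, $S$ is a rooted tree with finite levels. For $a\in L$ put
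\[ U(a)=\{(P_0,\ldots,P_k)\in S\mid a\in P_k\}. \]

\begin{lemma}\label{tree}
$U$ is a lattice-embedding of $L$ into the upward closed subsets of $S$, and each $U(a)$ has finitely many minimal elements.
\end{lemma}
\begin{proof}
The sets $U(a)$ are upward closed because the sequences increase. The map $U$ preserves $\wedge$ and $\vee$ because their terms are prime filters.

Suppose $(P_0,\ldots,P_k)\in U(a_i)$ and $k>i$. Then $P_i\sim_iP_k$, so $(P_0,\ldots,P_i)\in U(a_i)$. Thus the minimal elements of $U(a_i)$ lie in finitely many levels.

Suppose $a_i\not\leq a_j$. Take a prime filter $P$ containing $a_i$ but not $a_j$, and take $k\geq i,j$. Apply~(\ref{round}) to $P$ to get $P_k\in E_k$, then to $P_k$ to get $P_{k-1}\in E_{k-1}$, and so on. The resulting sequence lies in $U(a_i)-U(a_j)$.
\end{proof}

Take a variable $x_t$ for each $t\in S$ other than the root. Let $\lambda_t$ be the conjunction of $x_t$ and the formulas $\neg x_{t'}$ for the finitely many siblings $t'\neq t$ of $t$. Let $\theta_s$ be the conjunction of the $\lambda_t$ for non-root $t\leq s$. Then $\theta_s\vdash\theta_t$ if $t\leq s$, and $\theta_s\wedge\theta_t\vdash\bot$ if $s$ and $t$ are incomparable. Define $f\colon L\to H_\omega$ by
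\[ f(a)=\bigvee\{\theta_s\mid s\text{ is minimal in }U(a)\}. \]

We have $\theta_s\vdash f(a)$ for every $s\in U(a)$, so $f$ is monotone and preserves $\vee$. If $s\in U(a)$ and $t\in U(b)$, then $\theta_s\wedge\theta_t$ is either inconsistent or equivalent to $\theta_{\max(s,t)}$, where $\max(s,t)\in U(a\wedge b)$. So $f$ preserves $\wedge$. Finally, make $S$ a Kripke model by letting $s$ force $x_t$ iff $t\leq s$. Then $\theta_s$ is forced exactly above $s$, and $f(a)$ exactly on $U(a)$. By Lemma~\ref{tree}, $f$ is injective.
\end{proof}

\begin{corollary}
A countable distributive lattice embeds into $H_2$ if it has no infinite antichain, or is a sublattice of a finite product of chains, or has every element a finite join of join-irreducibles.
\end{corollary}
\begin{proof}
A fan is an antichain. In a product of chains, distinct members of a fan under $a$ differ from $a$ on disjoint nonempty sets of coordinates. If $a$ is a finite join of join-irreducibles, each member of a fan under $a$ fails to be above one of them, and no two members fail for the same one.
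\end{proof}

The last case includes the free distributive lattice over any countable partial order, and so yields the order-embedding theorem of~\cite{oconnor}. We can also say which logics have translations of the kind considered there.

\begin{corollary}
An intermediate logic has a consequence-respecting translation into two-variable intuitionistic logic that commutes with $\wedge$ and $\vee$ iff its Lindenbaum algebra has no fan.
\end{corollary}
\begin{proof}
Such a translation induces a lattice-embedding into $H_2$. Conversely, given a lattice-embedding, choose representatives for the images of the formulas that are neither conjunctions nor disjunctions, and extend by recursion. The result respects consequence, since consequence is finitary and finitely many premises can be conjoined.
\end{proof}

\section{Impossibility of a Forbidden-Subalgebra Criterion}
The Heyting algebras with universe $\omega$ form a standard Borel space. A subset of such a space is \emph{complete analytic} if it is analytic and every analytic set is its preimage under some Borel map. Such a set is not coanalytic. We use the classical fact that the set of trees $T\subseteq\omega^{<\omega}$ with an infinite branch is complete analytic~\cite[Section 27.A]{kechris}.

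\begin{theorem}\label{analytic}
Let $2\leq n\leq\omega$. The set of Heyting algebras on $\omega$ that have a Heyting embedding into $H_n$ is complete analytic. So is the set of those that have an implicative embedding into $H_n$.
\end{theorem}
\begin{proof}
Both sets are defined by the existence of a function satisfying a Borel condition, so both are analytic. We will assign to each tree $T$, in a Borel way, an algebra $A_T$ with two properties. If $T$ has an infinite branch, then $A_T$ has a Heyting embedding into $H_\omega$. If $A_T$ has an implicative embedding into $H_\omega$, then $T$ has an infinite branch. By Corollary~\ref{plus}, the map $T\mapsto A_T^+$ is then a reduction to both sets.

The idea is that a single formula cannot decide whether two arbitrary numbers, stored at separate nodes, are equal. It can do so when one of them is below a fixed bound. The bounds supplied by an embedding will bound a branch of $T$.

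Call a node \emph{$r$-critical} if it is maximal among the nodes refuting the formula $r$. A \emph{test} is a finite Boolean combination of properties of the form ``the node forces $\rho$.''

\begin{lemma}\label{test}
For each formula $r$ and test $P$ there is a formula $[r]P$ such that, in every finite model, a node forces $[r]P$ iff all $r$-critical nodes above it pass $P$.
\end{lemma}
\begin{proof}
By conjunctive normal form, it suffices to treat the test ``if the node forces $\mu$, then it forces $\nu$.'' Take $(\mu\wedge(\nu\rightarrow r))\rightarrow r$. By finiteness and persistence, a node refutes this iff some $r$-critical node above it forces $\mu$ and $\nu\rightarrow r$. An $r$-critical node forces $\nu\rightarrow r$ iff it refutes $\nu$.
\end{proof}

The \emph{basic variables} are $b_0,b_1,b_2$ and $d_i,e_i,a_{j,i},a'_{j,i}$ for $i,j\in\omega$. A node \emph{reads $i$ on $d$} if $i$ is least such that the node refutes $\neg d_i$. Reading $i$ on $e$, on $a_j$ and on $a'_j$ is defined in the same way. Each of these properties is a test. Let
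\[ r=\neg b_0\vee\neg b_1,\qquad r'=r\vee\neg b_2. \]
Call the $r$-critical nodes \emph{registers} and the $r'$-critical nodes \emph{probes}. The registers form an antichain, and so do the probes. In a finite model every probe is below some register.

\begin{definition}[Codes]
A \emph{code} is a triple $c=(k,u,v)$ with $k\geq1$ and $u,v\in\omega^{3k}$. A node \emph{has code $c$} if it reads $k$ on $e$ and, for each $j<3k$, reads $u_j$ on $a_j$ and $v_j$ on $a'_j$. A node has at most one code. The code $c$ is \emph{low} if there is no $t\in T$ of length $k$ such that
\[ t_i\leq\max(u_{3i},u_{3i+1},u_{3i+2})\quad\text{for all }i<k. \]
A set $X\subseteq\omega$ is \emph{right at $j$} for $c$, where $j<3k$, if $j\in X$ exactly when $u_j=v_j$.
\end{definition}

\begin{definition}[Marked Models]
A \emph{marked model} is a small tree model over the basic variables together with the following data. Each register $\alpha$ carries a finite set $X_\alpha\subseteq\omega$. Each register $\alpha$ with a low code also carries an index $j_\alpha$ at which $X_\alpha$ is right for that code.

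In a marked model we interpret further variables $p_j$ and $h_{c,j}$, for all $j\in\omega$ and all codes $c$, as follows.

1. A node $\gamma$ forces $p_j$ iff $j\in X_\alpha$ whenever $\gamma\leq\pi\leq\alpha$, where $\pi$ is a probe reading $j$ on $d$ and $\alpha$ is a register.

2. A node $\gamma$ refutes $h_{c,j}$ iff some register $\alpha\geq\gamma$ has code $c$ and carries the index $j_\alpha=j$.
\end{definition}

Both clauses respect persistence. Let $A_T$ be the Heyting algebra of formulas in all these variables, modulo equivalence in all marked models. One-node models have no registers and need no marking. They show that the basic variables are pairwise inequivalent, so $A_T$ is countably infinite.

Up to isomorphism there are countably many small tree models with finite data attached. Whether one of them is a marked model depends on finitely many bits of $T$, and its forcing relation does not depend on $T$. So for any two formulas, the set of $T$ for which they are equal in $A_T$ is closed. Numbering the equivalence classes in order of their first representatives therefore makes $T\mapsto A_T$, and with it $T\mapsto A_T^+$, a Borel map.

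\begin{lemma}
If $T$ has an infinite branch, then $A_T$ has a Heyting embedding into $H_\omega$.
\end{lemma}
\begin{proof}
Fix a branch $t$. Take the generators of $H_\omega$ to be the basic variables together with new variables $y_j,z_j$ for $j\in\omega$. Given a small tree model $N$ over these generators, we define a marked model $N^*$ with the same nodes and the same basic valuation.

For a register $\alpha$, let $Y_\alpha$ be the set of $j$ such that $\alpha$ reads the same number on $a_j$ and on $a'_j$, and this number is less than $t_{\lfloor j/3\rfloor}$. Let $Z_\alpha$ consist of the first two $j$ such that $\alpha$ forces $y_j$, or of all such $j$ if there are fewer than two. Let $X_\alpha$ be the symmetric difference $Y_\alpha\mathbin{\triangle}Z_\alpha$. It is finite because $N$ is small.

Suppose $\alpha$ has a low code $(k,u,v)$. Since $(t_0,\ldots,t_{k-1})\in T$, there is an $i<k$ such that $u_{3i}$, $u_{3i+1}$ and $u_{3i+2}$ are all less than $t_i$. Then $Y_\alpha$ is right at $3i$, $3i+1$ and $3i+2$, so $X_\alpha$ is right at one of them at least. Among the $j<3k$ at which $X_\alpha$ is right, let $j_\alpha$ be the least such that $\alpha$ forces $z_j$, or simply the least if there is no such $j$. This defines $N^*$.

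For fixed $j$, the condition $j\in X_\alpha$ is a test $P_j$ on $\alpha$. For fixed $j$ and low $c$, the condition that $\alpha$ has code $c$ and $j_\alpha=j$ is a test $Q_{c,j}$. These tests do not depend on $N$. Let $\sigma$ be the substitution that fixes the basic variables, sends $h_{c,j}$ to $\top$ if $c$ is not low, and otherwise is given by
\begin{align*}
\sigma(p_j)&=[r']\bigl(\text{if the node reads $j$ on $d$, then it forces }[r]P_j\bigr),\\
\sigma(h_{c,j})&=[r](\text{not }Q_{c,j}).
\end{align*}
By Lemma~\ref{test} and induction on $\rho$, a node forces $\sigma(\rho)$ in $N$ iff it forces $\rho$ in $N^*$. By Fact~\ref{complete}, $\sigma$ induces a Heyting homomorphism from $A_T$ to $H_\omega$.

For injectivity, it suffices to show that every marked model $K$ has the same forcing relation as some $N^*$. Let $X_\alpha$ and $j_\alpha$ now denote the data of $K$. The sets $Y_\alpha$ depend only on the basic valuation, so they are defined in $K$. Since $K$ is a tree, at most one probe is below a given register $\alpha$. Let $J_\alpha$ consist of the number this probe reads on $d$, if there is one, and of $j_\alpha$, if it is defined. Then $|J_\alpha|\leq2$.

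Extend the basic valuation of $K$ so that each register $\alpha$ forces $y_j$ iff $j\in J_\alpha\cap(X_\alpha\mathbin{\triangle}Y_\alpha)$, and forces $z_j$ iff $j_\alpha$ is defined and equals $j$. As the registers form an antichain, we can do this by making each new variable true exactly above the registers that are to force it. The result is a small tree model $N$. The set that $N^*$ attaches to $\alpha$ agrees with $X_\alpha$ on $J_\alpha$, and hence the index it attaches, if any, is $j_\alpha$. Clause~1 consults $X_\alpha$ only on $J_\alpha$. So $N^*$ and $K$ agree on all variables.
\end{proof}

\begin{lemma}
If $A_T$ has an implicative embedding $f$ into $H_\omega$, then $T$ has an infinite branch.
\end{lemma}
\begin{proof}
Regard the values of $f$ as formulas. Let $\Sigma_j$ be the set of subformulas of $f(p_0),\ldots,f(p_j)$, and let $n_j=2^{|\Sigma_j|}$. Fix $k\geq1$. We will find a code $(k,u,v)$ that is not low and has $u_j\leq n_j$ for all $j<3k$. Then $T$ has an element $t$ of length $k$ with $t_i\leq n_{3i+2}$ for all $i<k$. These bounds do not depend on $k$, so K\"onig's lemma gives a branch.

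Let $V$ be the finite set consisting of $b_0,b_1,b_2$, the $d_i$ with $i<3k$, the $e_i$ with $i\leq k$, and the $a_{j,i}$ and $a'_{j,i}$ with $j<3k$ and $i\leq n_j$. For $q\in V$ let
\[ \delta_q=q\wedge\bigwedge_{q'\in V-\{q\}}\neg q'. \]
This holds in a one-node marked model, so $f(\delta_q)\not\vdash f(\bot)$. Choose a finite model with a node that forces $f(\delta_q)$ and refutes $f(\bot)$. Pass to an $f(\bot)$-critical node $\gamma(q)$ above that node, and let $M_q$ be the submodel of nodes above $\gamma(q)$.

For each $j<3k$, the pigeonhole principle gives distinct $u_j,u'_j\leq n_j$ such that $\gamma(a'_{j,u_j})$ and $\gamma(a'_{j,u'_j})$ have the same $\Sigma_j$-type. For $v\in\prod_{j<3k}\{u_j,u'_j\}$, form a model $M^v$ from the disjoint union of the $M_q$ by adding the following nodes, which force no variables. There is a node $\alpha$ whose immediate successors are
\[ \gamma(b_0),\ \gamma(b_1),\ \gamma(e_k),\quad\text{and}\quad\gamma(a_{j,u_j}),\ \gamma(a'_{j,v_j})\ \text{ for }j<3k. \]
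For each $j<3k$ there is a node $\pi_j$ whose immediate successors are $\alpha$, $\gamma(b_2)$ and $\gamma(d_j)$.

We have $\Sigma_j\subseteq\Sigma_i$ for $i\geq j$. So by Fact~\ref{types}, the $\Sigma_j$-types of $\alpha$ and $\pi_j$ depend only on $v_0,\ldots,v_{j-1}$. We may therefore choose $v_0,v_1,\ldots$ in turn so that, for all $j<3k$,
\begin{equation}\label{wrong}
\pi_j\text{ forces }f(p_j)\text{ in }M^v\quad\text{iff}\quad u_j\neq v_j.
\end{equation}
Let $c=(k,u,v)$.

Let $K$ consist of the nodes of $M^v$ that refute $f(\bot)$, namely $\alpha$, the $\pi_j$ and the $\gamma(q)$. Make $K$ a model over the variables of $A_T$ by letting a node force a variable iff it forces the $f$-image of that variable in $M^v$. The omitted nodes force every value of $f$. So by induction on $\rho$, a node forces $\rho$ in $K$ iff it forces $f(\rho)$ in $M^v$. As $f(\top)=\top$, every formula true throughout all marked models is true throughout $K$.

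In $K$, the node $\gamma(q)$ is maximal and forces $q$ and no other member of $V$. Hence $\alpha$ is the only register, it has code $c$, and $\pi_j$ is a probe reading $j$ on $d$.

Suppose $c$ is low. Then the following hold in every marked model.

(a) Every register with code $c$ refutes $h_{c,j}$ for some $j<3k$.

(b) Let $j<3k$. If a probe reads $j$ on $d$ and every register above it refutes $h_{c,j}$, then the probe forces $p_j$ iff $u_j=v_j$.

Statement (a) is immediate from clause~2. In (b), there is at least one register above the probe. By clause~2 each such register has code $c$ and index $j$, so its set is right at $j$. Clause~1 then gives the conclusion.

By Lemma~\ref{test}, each of (a) and (b) is equivalent, over all finite models, to the truth of a formula at every node. So both hold in $K$. By (a), $\alpha$ refutes some $h_{c,j}$ with $j<3k$. By (b), $\pi_j$ forces $p_j$ in $K$ iff $u_j=v_j$. This contradicts~(\ref{wrong}), so $c$ is not low.
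\end{proof}

These two lemmas give the required properties of $A_T$.
\end{proof}

\begin{corollary}
There is no countable family of Heyting algebras such that a countable Heyting algebra has a Heyting embedding into $H_2$ iff it contains no member of the family. The same holds for $H_\omega$, and for implicative embeddings.
\end{corollary}
\begin{proof}
Containing no member of a given countable family is a coanalytic condition.
\end{proof}

\begin{corollary}
Some countable Heyting algebra has no implicative embedding into $H_\omega$, although it lattice-embeds into $H_2$ and each of its finitely generated subalgebras has a Heyting embedding into $H_2$.
\end{corollary}
\begin{proof}
By Theorem~\ref{lattices}, lattice-embeddability into $H_2$ is coanalytic. The condition on finitely generated subalgebras is Borel, since an embedding of such a subalgebra is determined by finitely many values. So the set of $T$ for which $A_T^+$ has both properties is coanalytic. It contains every tree with an infinite branch, and must therefore contain some tree $T$ without one. For that tree, $A_T^+$ is as required.
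\end{proof}

\end{document}
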